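\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\oa}{\mathbf{a}}
\newcommand{\oad}{\bar{\mathbf{a}}}
\newcommand{\plax}{\mathbf{L}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\KL}{\mathrm{K}}
\newcommand{\KR}{\hat{\mathrm{K}}}
\newcommand{\UQ}{\mathrm{U}}
\newcommand{\UT}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{titlepage}
\vspace*{1.2in}
\begin{center}
\textbf{\Large A single-row formula for the Q-operators\\[2mm]
of the open Heisenberg spin chain}\\[0.6in]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.8in}
\begin{center}
\textbf{\large Abstract}\\[3mm]
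\begin{minipage}{400pt}
\noindent
We give a short proof that the oscillator traces of Frassek and
Sz\'ecs\'enyi are Baxter Q-operators for the open spin-$\frac12$
{\small XXX} chain with diagonal boundaries. The two rows of the monodromy
are merged into one, whose Lax operator contains the spectral parameter $z$
in a single entry and only through $z(z+1)$. The trace then telescopes, and
polynomiality, crossing symmetry and the leading coefficient can be read
off. Baxter's TQ-equation follows from one local identity and an
integration by parts. Commutativity is deduced from the TQ-equation by
linear algebra. The proof is self-contained and uses neither the
Yang-Baxter equation nor its boundary version.
\end{minipage}
\end{center}
\end{titlepage}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Heisenberg chain with a magnetic field at each end is one of the basic
integrable models with boundaries. Its Hamiltonian
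\begin{equation}\label{eq:H}
 \mathbf{H}=\sum_{i=1}^{L-1}\vec\sigma_i\cdot\vec\sigma_{i+1}
 +\frac1p\,\sigma_1^3+\frac1q\,\sigma_L^3
\end{equation}
was treated by the coordinate Bethe ansatz in \cite{Alcaraz}, and Sklyanin
\cite{Sklyanin} embedded it in a commuting family of double-row transfer
matrices.

Baxter's method \cite{Baxter} reaches the Bethe equations without
constructing eigenvectors. It asks for an operator that is polynomial in
the spectral parameter, commutes with the transfer matrix and obeys the
TQ-equation. For closed chains such Q-operators arise as traces over an
oscillator space \cite{BLZ,Shortcut}. For non-compact open chains they were
obtained as integral operators in \cite{DKM}, and for the open exclusion
process from matrix products with boundary vectors in \cite{LP}.

The Q-operators of the model \eqref{eq:H} are due to Frassek and
Sz\'ecs\'enyi \cite{FS15}, who establish each property by a separate
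argument. Commutativity with the transfer matrix comes from two boundary
Yang-Baxter equations. The trace is evaluated with Stirling numbers,
hypergeometric functions and polylogarithms, and the leading coefficient
with multiple binomial sums over intermediate states. The TQ-equation
requires an exchange of monodromies and three triangular decompositions. A
second derivation of the eigenvalues, valid for any spin, commutes the
Q-operator through the creation operators of the algebraic Bethe ansatz
\cite{FS22}. The construction was carried over to the {\small XXZ} chain in
\cite{BT,VW,Tsuboi}; the proof of the TQ-equation in \cite{VW} again rests
on fusion in the bulk and at both boundaries.

In this article we derive the theorem of \cite{FS15} from a single formula.
With $X=1+xy$ and $y=-\bar x$ it reads
\begin{equation}\label{eq:intro}
 \QQ_+(z)=-\frac1\pi\int_{|x|<1}\!\mathrm d^2x\;
 X^{p-1}\Lambda_1(z)\cdots\Lambda_L(z)\,X^q\,,\quad
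 \Lambda(z)=\begin{pmatrix}X&X\partial_y\\[1mm]
 X\partial_x&X\partial_x\partial_y+\frac{z(z+1)}{X}\end{pmatrix}.
\end{equation}
Here the boundary operators have become powers of $X$ that do not depend on
$z$. We are not aware of an earlier appearance of this formula. Besides the
statements of \cite{FS15}, the argument gives a domain of convergence for
the trace, locates the possible poles in $p$ and $q$, and shows that each
Q-operator commutes with itself at different spectral parameters.
Sklyanin's commutativity of the transfer matrices is obtained along the way
rather than assumed.

Some ingredients have precedents. Oscillator traces for the closed chain
were computed with holomorphic kernels by Pronko \cite{Pronko}, and
products of two oscillator Lax operators are central to
\cite{Shortcut,LP}. The map $O\mapsto O+\oad O\oa$, which is our
multiplication by $X$, occurs in \cite{FS22}, where it is seen to shift a
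boundary parameter. Our local identity is an instance of Baxter's
propagation of a vector through a vertex \cite{Baxter,PG}, an idea that
also underlies the triangular decompositions of \cite{FS15}. The linear
algebra in Section~\ref{sec:com} is a difference analogue of a known
result on Hermitian matrix functions that commute with their derivative
\cite{Goff,AEG}.

Section~\ref{sec:chain} sets up the transfer matrix. In
Section~\ref{sec:qop} we recall the Q-operators, state the theorem and
merge the two rows of the monodromy. Section~\ref{sec:props} evaluates the
trace. The TQ-equation, commutativity and the form of the eigenvalues are
derived in Section~\ref{sec:tq}, and Section~\ref{sec:conc} contains some
closing remarks.

\section{The open chain and its transfer matrix}\label{sec:chain}

In this section we fix conventions and bring the transfer matrix to a
convenient form. We abbreviate
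\begin{equation}
 \zeta=z(z+1)\,,
\end{equation}
which is invariant under the crossing transformation $z\to-z-1$.

The quantum space $(\mathbb C^2)^{\otimes L}$, $L\geq1$, has a basis
labelled by $a=(a_1,\ldots,a_L)\in\{1,2\}^L$. The magnon number $m_+$
counts the indices equal to $2$, and $m_-=L-m_+$. The R-matrix is
$R(z)=z+\mathbb P$, with $\mathbb P$ the permutation of
$\mathbb C^2\otimes\mathbb C^2$, so that $R(z)R(-z)=1-z^2$. Labelling an
auxiliary copy of $\mathbb C^2$ by $0$, the double-row monodromy and the
transfer matrix of \cite{Sklyanin} are
\begin{align}
 \UT(z)&=R_{01}(z)\cdots R_{0L}(z)\,(q+z\sigma_0^3)\,
 R_{0L}(z)\cdots R_{01}(z)\,,\label{eq:UT}\\
 \TT(z)&=\tr_0\big(p+(z+1)\sigma_0^3\big)\,\UT(z)\,.\label{eq:T}
\end{align}
All factors conserve the third component of the total spin, so $\TT$
preserves the magnon number. The product \eqref{eq:UT} is a palindrome of
symmetric matrices and is therefore symmetric. The same then holds for its
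two diagonal blocks in the auxiliary space, and hence for $\TT(z)$.

The dependence of $\UT$ on $z$ is of the form
\begin{equation}\label{eq:SV}
 \UT(z)=S+z\,\vec\sigma_0\cdot\vec V\,,
\end{equation}
where $S$ and $\vec V=(V^1,V^2,V^3)$ act on the quantum space and are
polynomials in $\zeta$. Indeed, for a chain without sites we have $S=q$ and
$\vec V=(0,0,1)$. From
$\mathbb P_{01}=\frac12(1+\vec\sigma_0\cdot\vec\sigma_1)$ we get
$R_{01}^2=\zeta+1+z\,\vec\sigma_0\cdot\vec\sigma_1$ and
$R_{01}\vec\sigma_0R_{01}=\zeta\vec\sigma_0+(z+1)\vec\sigma_1$. Adding the
site $1$ to the sites $2,\ldots,L$ thus amounts to
\begin{equation}\label{eq:SVrec}
 S\to(\zeta+1)S+\zeta\,\vec\sigma_1\cdot\vec V\,,\qquad
 \vec V\to\zeta\vec V+\vec\sigma_1S\,,
\end{equation}
and \eqref{eq:SV} follows by induction. In particular
\begin{equation}\label{eq:TSV}
 \TT(z)=2\,(pS+\zeta V^3)\,,\qquad \TT(0)=2pq\,.
\end{equation}

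\section{The Q-operators}\label{sec:qop}

We first recall the operators of \cite{FS15} and list the properties to be
proved. We then rewrite their double-row monodromy as a single row.

\subsection{Definition and main statement}\label{sec:def}

Let $\oad=x$, $\oa=\partial_x$ and $\NN=\oad\oa$ act on the oscillator
space $\mathbb C[x]$. The Lax operators and boundary operators are
\begin{equation}
 \plax_+(z)=\begin{pmatrix}1&\oad\\ \oa&z+1+\NN\end{pmatrix},\qquad
 \plax_-(z)=\sigma^1\plax_+(z)\sigma^1\,,
\end{equation}
\begin{equation}\label{eq:K}
 \KL_\pm(z)=\frac{\Gamma(\mp p-z-1-\NN)}{\Gamma(\mp p-z)}\,,\qquad
 \KR_\pm(z)=\frac{\Gamma(\pm q-z)}{\Gamma(\pm q-z-\NN)}\,.
\end{equation}
With $\plax^{[i]}_\pm$ acting on the site $i$, one sets
\begin{align}
 \UQ_\pm(z)&=\plax_\pm^{[1]}(z)\cdots\plax_\pm^{[L]}(z)\,\KR_\pm(z)\,
 \plax_\pm^{[L]}(z)\cdots\plax_\pm^{[1]}(z)\,,\label{eq:UQ}\\
 \QQ_\pm(z)&=\tr\,\KL_\pm(z)\UQ_\pm(z)\,,\label{eq:Q}
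\end{align}
where the trace is the sum of the diagonal elements in the basis $x^n$,
$n\geq0$. We also need the polynomials
\begin{equation}
 \phi_\pm(z)=(z\pm p)(z\pm q)(z+1)^{2L+1}\,,\quad
 \psi_\pm(z)=(z+1\mp p)(z+1\mp q)\,z^{2L+1}\,,
\end{equation}
which are related by $\psi_\pm(z)=-\phi_\pm(-z-1)$. The result of
\cite{FS15}, with the additions mentioned in the introduction, is the
following.

\medskip\noindent
\textbf{Theorem.} \emph{Fix a sign and write $m=m_\pm$.}
{\itshape
\begin{itemize}
\item[\textup{(i)}] The operator $\QQ_\pm(z)$ preserves the magnon number.
In the sector $m$ the trace converges absolutely if $\pm\re(p+q)>2m-L$ and
$z\pm p\notin\{-1,-2,\ldots\}$. It equals a polynomial in $\zeta$ with
leading term
\begin{equation}\label{eq:lead}
 \frac{\zeta^m}{2m-L\mp p\mp q}\;\mathbb I\,.
\end{equation}
The coefficients are rational in $p,q$ and regular unless
$\pm(p+q)\in\{m-L,\ldots,2m-L\}$.
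\end{itemize}
This polynomial defines $\QQ_\pm(z)$ in the sector $m$ for all $z$ and for
all complex $p,q$ outside the exceptional set. For all these values:
\begin{itemize}
\item[\textup{(ii)}] Baxter's TQ-equation holds,
\begin{equation}\label{eq:TQ}
 (z+\tfrac12)\,\TT(z)\QQ_\pm(z)
 =\phi_\pm(z)\QQ_\pm(z-1)+\psi_\pm(z)\QQ_\pm(z+1)\,.
\end{equation}
\item[\textup{(iii)}] For all $z,w$ we have
$[\QQ_\pm(w),\QQ_\pm(z)]=[\TT(w),\QQ_\pm(z)]=[\TT(w),\TT(z)]=0$.
\item[\textup{(iv)}] The eigenvalues of $\QQ_\pm(z)$ are
\begin{equation}\label{eq:Qfun}
 Q_\pm(z)=\frac1{2m-L\mp p\mp q}\prod_{i=1}^m(z-z_i)(z+z_i+1)\,,
\end{equation}
where the $z_i$ solve the Bethe equations, written without denominators as
\begin{multline}\label{eq:BAE}
 (z_i\pm p)(z_i\pm q)(z_i+1)^{2L}\prod_{k\neq i}(z_i-z_k-1)(z_i+z_k)\\
 =(z_i+1\mp p)(z_i+1\mp q)\,z_i^{2L}
 \prod_{k\neq i}(z_i-z_k+1)(z_i+z_k+2)\,.
\end{multline}
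\end{itemize}}

It suffices to treat the upper sign. Conjugation by $\sigma^1$ at every
site, combined with $(p,q)\to(-p,-q)$, turns $\QQ_+$ into $\QQ_-$ and $m_+$
into $m_-$. It leaves $\TT$ unchanged: if we also conjugate by $\sigma_0^1$
under the trace \eqref{eq:T}, the R-matrices are invariant and both
boundary matrices change sign. From now on we drop the subscript $+$.

\subsection{From two rows to one}\label{sec:row}

An operator $O$ on $\mathbb C[x]$ is determined by its kernel, the formal
power series
\begin{equation}
 [O]=O\,e^{xy}=\sum_{n\geq0}(Ox^n)\,\frac{y^n}{n!}\,.
\end{equation}
Multiplying $O$ by $\oad,\oa,\NN$ from the left acts on $[O]$ as
$x,\partial_x,x\partial_x$. Multiplying from the right acts as
$\partial_y,y,y\partial_y$. The eigenvalue of $\KR(z)$ on $x^n$ is
$n!\binom{q-z-1}{n}$, so the binomial series gives
\begin{equation}\label{eq:Kker}
 [\KR(z)]=X^{q-z-1}\,,\qquad X=1+xy\,.
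\end{equation}

Put $u=z+1$. On kernels, the map $O\mapsto\plax(z)O\plax(z)$ is the matrix
of differential operators
\begin{equation}\label{eq:prod}
 \begin{pmatrix}1&x\\ \partial_x&u+x\partial_x\end{pmatrix}
 \begin{pmatrix}1&\partial_y\\ y&u+y\partial_y\end{pmatrix}
 =\begin{pmatrix}X&X\partial_y+ux\\
 X\partial_x+uy&X\partial_x\partial_y+u(x\partial_x+y\partial_y)+u^2
 \end{pmatrix}.
\end{equation}
Here and below, products of differential operators and functions within an
operator are compositions. Introduce
$D_x=X^{-u}\partial_xX^u=\partial_x+uy/X$ and likewise
$D_y=\partial_y+ux/X$. The off-diagonal entries of \eqref{eq:prod} are
$XD_y$ and $XD_x$. As $[\partial_x,x/X]=X^{-2}$ and $u(u-1)=\zeta$, we
also have
\begin{equation}
 XD_xD_y=X\partial_x\partial_y+u(x\partial_x+y\partial_y)+u^2-\zeta/X\,.
\end{equation}
Hence \eqref{eq:prod} equals $X^{-u}\Lambda(z)X^u$ with
\begin{equation}\label{eq:Lambda}
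 \Lambda(z)=\begin{pmatrix}X&X\partial_y\\
 X\partial_x&X\partial_x\partial_y+\zeta/X\end{pmatrix}.
\end{equation}
We apply this at the sites $L,\ldots,1$ in turn. The inner powers of $X$
cancel in pairs, and the rightmost one removes $z$ from \eqref{eq:Kker}.
Writing $\Lambda_i$ for $\Lambda$ at the site $i$, we arrive at
\begin{equation}\label{eq:F}
 [\UQ(z)]=X^{-z-1}F(z)\,,\qquad F(z)=\Lambda_1(z)\cdots\Lambda_L(z)\,X^q\,.
\end{equation}
Thus $F$ is a matrix on the quantum space whose entries are the functions
$F_{ab}=\Lambda_{a_1b_1}\cdots\Lambda_{a_Lb_L}X^q$ of $x$ and $y$.

\section{Properties of the Q-operators}\label{sec:props}

In this section we read off part (i) of the theorem from \eqref{eq:F}.

\subsection{Magnon sectors}\label{sec:block}

Give $x$ the charge $1$ and $y$ the charge $-1$. Let $P(x,y)$ be a
polynomial of definite charge. By inspection, the entry $\Lambda_{ij}$ maps
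$X^sP$ to $X^{s+3-i-j}P'$, where the polynomial $P'$ has charge larger by
$j-i$ and degree larger by at most $i+j-2$. If $a$ and $b$ have magnon
numbers $m_a$ and $m_b$, it follows that
\begin{equation}\label{eq:Fab}
 F_{ab}=X^{q+L-m_a-m_b}P_{ab}(x,y)\,,
\end{equation}
with a polynomial $P_{ab}$ of charge $m_b-m_a$ and degree at most
$m_a+m_b$.

An operator whose kernel has non-zero charge has no diagonal elements. So
$\QQ_{ab}=0$ unless $m_a=m_b=m$. In that case $P_{ab}$ is a polynomial of
degree at most $m$ in $xy=X-1$, and
\begin{equation}\label{eq:ck}
 F_{ab}=\sum_{k=L-2m}^{L-m}c^{(k)}_{ab}\,X^{q+k}\,,\qquad
 c^{(k)}_{ab}\in\mathbb Z[q,\zeta]\,.
\end{equation}
By \eqref{eq:Kker} and \eqref{eq:F} this says that
$\UQ_{ab}=\sum_kc^{(k)}_{ab}\,\KR|_{q\to q+k}$. The only trace we need is
therefore that of a chain without sites.

\subsection{Evaluation of the trace}\label{sec:trace}

Let $g_n=(z+1-q)_n/(z+1+p)_n$, where $(c)_n=c(c+1)\cdots(c+n-1)$. By
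\eqref{eq:K} the eigenvalue of $\KL\KR$ on $x^n$ is
\begin{equation}
 -\frac{g_n}{z+1+p+n}=\frac{g_{n+1}-g_n}{p+q}\,.
\end{equation}
We have $g_0=1$ and $g_n=O(n^{-\re(p+q)})$. For $\re(p+q)>0$ the trace of
$\KL\KR$ thus converges absolutely and telescopes to $-1/(p+q)$.
Consequently, for $\re(p+q)>2m-L$,
\begin{equation}\label{eq:Qsum}
 \QQ(z)_{ab}=-\sum_{k=L-2m}^{L-m}\frac{c^{(k)}_{ab}}{p+q+k}\,.
\end{equation}
This is a polynomial in $\zeta$, with poles in $p,q$ at most at the values
given in (i).

It is useful to write \eqref{eq:Qsum} as an integral. On the unit disc we
set $y=-\bar x$, so that $X=1-|x|^2$, and define
\begin{equation}\label{eq:avg}
 \langle f\rangle=-\frac1\pi\int_{|x|<1}\mathrm d^2x\;X^{p-1}f(x,-\bar x)\,.
\end{equation}
Polar coordinates give $\langle X^{q+k}\rangle=-1/(p+q+k)$, and functions
of non-zero charge integrate to zero. For $\re(p+q)>L$ we obtain
\begin{equation}\label{eq:Qint}
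 \QQ(z)=\langle F(z)\rangle\,,
\end{equation}
which is \eqref{eq:intro}.

\subsection{Leading coefficient and symmetries}\label{sec:lead}

Only $\Lambda_{22}$ contains $\zeta$, so the degree of $F_{ab}$ in $\zeta$
is at most the number of sites with $a_i=b_i=2$. In the sector $m$ this
number is smaller than $m$ unless $a=b$. For $a=b$ we get the coefficient
of $\zeta^m$ by taking $1/X$ at $m$ sites and $X$ at the others. It equals
$X^{q+L-2m}$, and \eqref{eq:Qsum} turns it into $1/(2m-L-p-q)$. This proves
\eqref{eq:lead} and completes part (i).

Exchanging $x$ and $y$ takes $\Lambda_{ij}$ to $\Lambda_{ji}$, and hence
$F_{ab}$ to $F_{ba}$, but it does not affect \eqref{eq:ck}. Together with
the dependence on $\zeta$ this gives the two symmetries
\begin{equation}\label{eq:sym}
 \QQ(z)^t=\QQ(z)\,,\qquad\QQ(-z-1)=\QQ(z)\,.
\end{equation}

As an illustration, $L=1$ gives $F_{11}=X^{q+1}$ and
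$F_{22}=q^2X^q+(\zeta+q-q^2)X^{q-1}$, so that
\begin{equation}
 \QQ(z)_{11}=\frac{1}{-1-p-q}\,,\qquad
 \QQ(z)_{22}=\frac1{1-p-q}\Big(\zeta+\frac{pq}{p+q}\Big)\,.
\end{equation}

\section{From the TQ-equation to Q-functions}\label{sec:tq}

In this section we prove parts (ii), (iii) and (iv), in this order.

\subsection{A local relation}\label{sec:local}

We introduce a column vector in the auxiliary space $0$ and a companion of
$\Lambda$,
\begin{equation}
 v(z)=\begin{pmatrix}1\\ \partial_x+zy/X\end{pmatrix},\qquad
 \tilde\Lambda(z)=\begin{pmatrix}X&X\partial_y\\
 X\partial_x+y&(X\partial_x+y)\partial_y+z^2/X\end{pmatrix}.
\end{equation}
They satisfy
\begin{equation}\label{eq:loc1}
 R_{01}(z)\,v(z)\Lambda_1(z)=(z+1)\,\tilde\Lambda_1(z)\,v(z)\,.
\end{equation}
To check this, view $v\Lambda_1$ and $\tilde\Lambda_1v$ as $4\times2$
matrices with entries $v_i\Lambda_{jk}$ and $\tilde\Lambda_{jk}v_i$ and
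rows $ij=11,12,21,22$. In both, subtract from the second column the first
column composed on the right with $\partial_y$. Using
$[\partial_x,X]=y$ and $[\partial_y,y/X]=X^{-2}$, the two matrices become
\begin{equation}\label{eq:table}
 \begin{pmatrix}X&0\\ X\partial_x&z(z+1)/X\\
 X\partial_x+(z+1)y&0\\ A&B\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}X&0\\ X\partial_x+y&z^2/X\\
 X\partial_x+zy&z/X\\ A&B\end{pmatrix}.
\end{equation}
The last rows agree because, with $v_2=\partial_x+zy/X$,
\begin{equation}
\begin{split}
 A&=v_2X\partial_x=X\partial_x^2+(z+1)y\partial_x=\partial_xXv_2\,,\\
 B&=\zeta v_2X^{-1}=\zeta X^{-1}\partial_x+(z^3-z)yX^{-2}
 =z\,\partial_xX^{-1}+z^2X^{-1}v_2\,.
\end{split}
\end{equation}
Now $R(z)$ multiplies the outer rows by $z+1$ and replaces the middle rows
$r,r'$ by $zr+r'$ and $r+zr'$. It therefore maps the first matrix in
\eqref{eq:table} to $z+1$ times the second, which is \eqref{eq:loc1}.

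Next we replace $z$ by $-z$ in \eqref{eq:loc1}, multiply by $R_{01}(z)$ and
cancel the factor $1-z$. Since $\tilde\Lambda$ is even in $z$ and
$\Lambda(-z)=\Lambda(z-1)$, the result is
\begin{equation}\label{eq:loc2}
 R_{01}(z)\,\tilde\Lambda_1(z)\,v(-z)=(z+1)\,v(-z)\Lambda_1(z-1)\,.
\end{equation}

\subsection{Baxter's TQ-equation}\label{sec:baxter}

The local relations propagate along the chain and give
\begin{equation}\label{eq:global}
 \UT(z)\,v(z)F(z)=(z+q)(z+1)^{2L}\,v(-z)F(z-1)\,.
\end{equation}
For a chain without sites, both sides have the components $(q+z)X^q$ and
$(q^2-z^2)yX^{q-1}$. For the induction step write
$\UT=R_{01}\UT'R_{01}$ and $F=\Lambda_1F'$, where the primes refer to the
sites $2,\ldots,L$. The matrix $\UT'$ involves neither the site $1$ nor
$x,y$, so it commutes with $\tilde\Lambda_1$. Using \eqref{eq:loc1}, the
induction hypothesis and \eqref{eq:loc2}, we find
\begin{equation}
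\begin{split}
 R_{01}\UT'R_{01}\,v(z)\Lambda_1(z)F'(z)
 &=(z+1)\,R_{01}\tilde\Lambda_1\,\UT'v(z)F'(z)\\
 &=(z+q)(z+1)^{2L-1}R_{01}\tilde\Lambda_1\,v(-z)F'(z-1)\\
 &=(z+q)(z+1)^{2L}\,v(-z)\Lambda_1(z-1)F'(z-1)\,.
\end{split}
\end{equation}
This proves \eqref{eq:global}. By \eqref{eq:SV}, its first component is
\begin{equation}\label{eq:first}
 (S+zV^3)F(z)+zV^-(\partial_x+zy/X)F(z)=(z+q)(z+1)^{2L}F(z-1)\,,
\end{equation}
where $V^-=V^1-\mathrm iV^2$.

Assume that $\re(p+q)>L+1$. By \eqref{eq:Fab}, each entry of $X^{p-1}F$ is
$X^{p+q-L-1}$ times a polynomial. It vanishes on the unit circle and has
integrable first derivatives. On the disc $\partial_x$ is the usual complex
derivative at fixed $\bar x$, so the integral of $\partial_x(X^{p-1}F)$ is
zero. In other words,
\begin{equation}
 \langle\partial_xF(z)\rangle=(1-p)\,J\,,\qquad J=\langle yF(z)/X\rangle\,,
\end{equation}
and $J$ is a polynomial in $\zeta$. We apply $\langle\,\cdot\,\rangle$ to
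\eqref{eq:first} and multiply by $(z+1)(z+p)$. With
$(z+p)(z+1-p)=\zeta+p-p^2$ this yields
\begin{equation}\label{eq:half}
 (z+p)\big[(z+1)S+\zeta V^3\big]\QQ(z)+\zeta(\zeta+p-p^2)\,V^-J
 =\phi(z)\QQ(z-1)\,.
\end{equation}
Now subtract from \eqref{eq:half} its image under $z\to-z-1$. The
operators $S$, $\vec V$, $\QQ(z)$ and $J$ are invariant, so the term
containing $J$ drops out. Since $(z+p)(z+1)+z(p-z-1)=(2z+1)p$ and
$\QQ(-z-2)=\QQ(z+1)$, what remains is
\begin{equation}
 (2z+1)(pS+\zeta V^3)\,\QQ(z)=\phi(z)\QQ(z-1)+\psi(z)\QQ(z+1)\,.
\end{equation}
By \eqref{eq:TSV} this is the TQ-equation \eqref{eq:TQ}. In each sector
both sides are rational in $p$ and $q$, so the restriction on $\re(p+q)$
can be removed. This proves part (ii).

\subsection{Commutativity}\label{sec:com}

The commutators in (iii) are also rational in $p$ and $q$. We may therefore
take $p,q$ real with $p+q>L+1$. Then $\QQ(z)=\sum_{k=0}^{2L}C_kz^k$ with
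real symmetric matrices $C_k$, by \eqref{eq:Qsum} and \eqref{eq:sym}.

We first show that $W(z)=[\QQ(z),\QQ(z+1)]$ vanishes. By \eqref{eq:TQ} the
product of the symmetric matrices $\TT(z)$ and $\QQ(z)$ is symmetric, so
they commute. Hence $\QQ(z)$ commutes with the right-hand side of
\eqref{eq:TQ}, that is
\begin{equation}
 \phi(z)W(z-1)=\psi(z)W(z)\,.
\end{equation}
For large $z$ we have $\phi/\psi=1+(2p+2q+2L-1)/z+O(z^{-2})$. A non-zero
entry of $W$ would thus be a polynomial of degree $2p+2q+2L-1>4L$. As $W$
has degree at most $4L$, we conclude that
\begin{equation}\label{eq:W}
 0=W(z)=\sum_{r>s}\big(z^r(z+1)^s-z^s(z+1)^r\big)\,[C_r,C_s]\,.
\end{equation}
The polynomial in front of $[C_r,C_s]$ has the leading term
$(s-r)z^{r+s-1}$.

Suppose that the $C_k$ do not all commute. Let $k$ be the largest index for
which $C_k$ fails to commute with some $C_j$, and let $j$ be the largest
index with $[C_k,C_j]\neq0$. Then $j<k$. Take the commutator of $C_k$ with
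\eqref{eq:W}. The terms with $r>k$ vanish by the choice of $k$. The terms
with $s>j$ vanish because $C_k$ commutes with both $C_r$ and $C_s$. Only
terms with $r\leq k$ and $s\leq j$ are left, and the coefficient of
$z^{k+j-1}$ gives
\begin{equation}
 [C_k,[C_k,C_j]]=0\,.
\end{equation}
Being real symmetric, $C_k$ is diagonalisable, with eigenvalues
$\lambda_\alpha$ say. In an eigenbasis the last equation reads
$(\lambda_\alpha-\lambda_\beta)^2(C_j)_{\alpha\beta}=0$. This implies
$[C_k,C_j]=0$, a contradiction. Therefore $[\QQ(w),\QQ(z)]=0$.

By \eqref{eq:lead}, the matrix $(w+\frac12)\QQ(w)$ is invertible for all
but finitely many $w$. For such $w$ the TQ-equation expresses $\TT(w)$
through $\QQ(w\pm1)$ and $\QQ(w)^{-1}$. The other two commutators in (iii)
thus vanish for generic $z,w$, and by continuity for all $z,w$.

\subsection{Eigenvalues and Bethe roots}\label{sec:bethe}

Fix a sector $m$ and any $p,q$ allowed in the theorem. By (iii) there is a
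basis, independent of $z$, in which all $\TT(z)$ and $\QQ(z)$ are upper
triangular. Corresponding diagonal entries $T(z)$ and $Q(z)$ are
polynomials that satisfy \eqref{eq:TQ}. By (i), $Q$ has degree $m$ in
$\zeta$ and leading coefficient $1/(2m-L-p-q)$. We write its zeros in
$\zeta$ as $z_i(z_i+1)$. Then \eqref{eq:Qfun} follows from
\begin{equation}
 \zeta-z_i(z_i+1)=(z-z_i)(z+z_i+1)\,.
\end{equation}

At $z=z_i$ the TQ-equation becomes
$\phi(z_i)Q(z_i-1)+\psi(z_i)Q(z_i+1)=0$. The $i$-th factor of
\eqref{eq:Qfun} contributes $-2z_i$ to $Q(z_i-1)$ and $2(z_i+1)$ to
$Q(z_i+1)$. Dividing by $2z_i(z_i+1)$ gives \eqref{eq:BAE}.

It remains to consider $z_i\in\{0,-1\}$. Then $Q(0)=0$, and \eqref{eq:BAE}
reduces to $pq\prod_{k\neq i}z_k(z_k+1)=0$, that is to $pq\,Q'(0)=0$. As
$T(0)=2pq$ and $Q(z-1)=Q(-z)$, the terms linear in $z$ in \eqref{eq:TQ}
give $pq\,Q'(0)=-pq\,Q'(0)$, as required. This proves part (iv) and
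completes the proof of the theorem.

\section{Summary and outlook}\label{sec:conc}

We have reproved the theorem of Frassek and Sz\'ecs\'enyi, for the same
operators in the same normalisation. The main step is the conjugation by
$X^{z+1}$ in Section~\ref{sec:row}, which collects all dependence on the
spectral parameter in the term $z(z+1)/X$. After it, one telescoping sum
replaces the hypergeometric trace formulae, and the leading coefficient is
a single power of $X$. Crossing symmetry of $\QQ_\pm$ is manifest, so that
one half of the TQ-equation implies the other. Commutativity needs no
further exchange relation.

Our argument is written for the rational spin-$\frac12$ chain, and we have
not extended it to the higher spins of \cite{FS22}. Another natural
question is whether \eqref{eq:Lambda} has a trigonometric deformation. This
could be of use for the open {\small XXZ} chain, where polynomiality and
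mutual commutativity of the Q-operators were formulated as a conjecture in
\cite{VW}.

\end{document}
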